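\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Corollary}[maintheorem]{Corollary}
\newtheorem{fact}[maintheorem]{Fact}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\tI}{\widetilde I}
\newcommand{\tJ}{\widetilde J}
\renewcommand{\Re}{\operatorname{Re}}

\title{The holomorphic semigroup of the minimal representation
of the conformal group via Mehler's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kobayashi and Mano expressed the semigroup generated by
$D=|x|(\frac{\Delta}{4}-1)$ on $L^2(\R^m,\frac{dx}{|x|})$ as an integral
transform with a Bessel kernel. We show that in every dimension $m\ge2$
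their formula is Mehler's formula on $\R^{2m-2}$, averaged over a sphere.
The proof is a change of variables. It needs no spherical harmonics,
no Laguerre or Gegenbauer polynomials, and no representation theory.

\vspace{1ex}
\noindent{\it Mathematics Subject Classifications (2020)}:
Primary 22E30; Secondary 22E45, 33C10, 47D03.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Integral kernel of the semigroup $e^{tD}$}

Let $m\ge2$, and put $n:=m-1$ throughout. This article concerns the operator
$$
 D:=|x|\Bigl(\frac{\Delta}{4}-1\Bigr)
 \quad\text{on}\quad
 \HH:=L^2\Bigl(\R^m,\frac{dx}{|x|}\Bigr).
$$
It has a natural self-adjoint realization with eigenvalues $-(k+\frac n2)$,
$k=0,1,2,\dots$, which we construct in Section~\ref{sec:prelim}.
The operators $e^{tD}$ $(\Re t\ge0)$ form the semigroup by which
Kobayashi and Mano \cite{KM} extended the minimal representation of
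$SO_0(m+1,2)\widetilde{\ }$ holomorphically.

For $x,x'\in\R^m$ and
$t\in\Omega:=\{t\in\C:\Re t\ge0\}\setminus2\pi\sqrt{-1}\,\mathbb Z$, put
\begin{align}
 \psi(x,x')&:=2\sqrt{2(|x||x'|+\langle x,x'\rangle)},\notag\\
 K(x,x';t)&:=
 \frac{e^{-2(|x|+|x'|)\coth\frac t2}}{\pi^{\frac n2}\sinh^{n}\frac t2}\,
 \tI_{\frac n2-1}\Bigl(\frac{\psi(x,x')}{\sinh\frac t2}\Bigr),
 \label{eq:K}
\end{align}
where $\tI_\nu(z):=(\frac z2)^{-\nu}I_\nu(z)$ is the renormalized $I$-Bessel
function. Our purpose is to give a short proof of the main theorem of \cite{KM}.

\begin{maintheorem}[{\cite[Theorems A and 5.1.1]{KM}}]\label{thm:A}
{\rm 1)} Let $\Re t>0$. Then $e^{tD}$ is a Hilbert--Schmidt operator, and
for all $u\in\HH$
\begin{equation}\label{eq:main}
 (e^{tD}u)(x)=\int_{\R^m}K(x,x';t)\,u(x')\,\frac{dx'}{|x'|},
\end{equation}
the integral being absolutely convergent.

{\rm 2)} Let $t\in\Omega$ and $\Re t=0$. Then $e^{tD}$ is unitary, and
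\eqref{eq:main} holds, with absolute convergence, for
$u\in\HH\cap L^1(\R^m,\frac{dx}{|x|})$. For arbitrary $u\in\HH$ it holds
as the limit in $\HH$ of the integrals over $|x'|<R$, $R\to\infty$.
\end{maintheorem}

\begin{Corollary}[{\cite[Corollary B]{KM}}]\label{cor:B}
The unitary inversion operator $T:=e^{\pi\sqrt{-1}D}$ has the kernel
$(\pi^{\frac12}\sqrt{-1})^{-n}\,\tJ_{\frac n2-1}(\psi(x,x'))$, where
$\tJ_\nu(z):=(\frac z2)^{-\nu}J_\nu(z)$. It satisfies
$T^{-1}=(-1)^{m+1}T$ and $\|Tu\|=\|u\|$.
\end{Corollary}

\begin{remark}[Normalization]\rm
The kernel $K^+$ of \cite{KM} equals $2K$. This is the correct kernel for
the measure $\frac{dx}{2|x|}$ of the light cone \cite[\S3.1]{KM}.
The arXiv version of Theorem~A pairs it with $\frac{dx}{|x|}$, and there
the factor $2$ must be dropped. For example, let $m=3$ and $u=e^{-2|x|}$,
so that $Du=-u$. At $x=0$ the right-hand side of \eqref{eq:main} is
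$$
 \frac{1}{\pi\sinh^2\frac t2}\int_0^\infty e^{-2(1+\coth\frac t2)r}\,4\pi r\,dr
 =e^{-t},
$$
as it should be.
\end{remark}

\subsection{Reduction to the Hermite operator $\mathcal D$}

On $\R^{2n}$, consider the Hermite operator
$\mathcal D:=\frac14(\Delta-|y|^2)$, the space
$\mathcal V:=\C[y]\,e^{-|y|^2/2}$, and the Mehler kernel
\begin{equation}\label{eq:Mehler}
 \mathcal K(y,y';t):=\frac{1}{(2\pi\sinh\frac t2)^{n}}
 \exp\Bigl(-\frac{|y|^2+|y'|^2}{2}\coth\frac t2
 +\frac{\langle y,y'\rangle}{\sinh\frac t2}\Bigr).
\end{equation}

\begin{fact}[{Mehler's formula, see \cite[\S5]{Ho}}]\label{fact:C}
Let $\Re t>0$. If $F\in\mathcal V$ and $\mathcal DF=-\mu F$, then
$$
 \int_{\R^{2n}}\mathcal K(y,y';t)F(y')\,dy'=e^{-\mu t}F(y)
 \quad\text{for all } y\in\R^{2n}.
$$
\end{fact}

In \cite{KM}, Mehler's formula serves as an analogue of Theorem~\ref{thm:A}.
We shall see that it implies the theorem. To find the value of $e^{tD}f$ at
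one point $x$, we may put $x$ on the first coordinate axis and average $f$
over the group $O(n)$ which fixes that axis. An $O(n)$-invariant function
depends only on $|x|\pm x_1$, and can be rewritten as a function of
$y=(p,q)\in\R^n\times\R^n$ by the first line of the following table.
The other lines are its consequences.
$$
\begin{array}{c|cc}
 & \R^m & \R^{2n}\\ \hline
 \text{variables} & |x|+x_1,\ \ |x|-x_1 & \frac12|p|^2,\ \ \frac12|q|^2\\[2pt]
 \text{potential} & |x| & \frac14|y|^2\\[2pt]
 \text{Laplacian} & |x|\Delta & \Delta\\[2pt]
 \text{generator} & D & \mathcal D\\[2pt]
 \text{measure} & dx/|x| & \text{const}\cdot dy\\[2pt]
 \text{for $x$ on the positive axis} & \psi(x,x') & |p||p'|
\end{array}
$$
The Bessel function in \eqref{eq:K} is then the mean value of the factor
$e^{\langle p,p'\rangle/\sinh\frac t2}$ of \eqref{eq:Mehler} over the
directions of $p'$.

\subsection{Comparison with earlier proofs}

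There are three earlier approaches.

1) {\bf Expansion in spherical harmonics.}
The proof in \cite{KM} identifies the eigenfunctions of $D$ in terms of
Laguerre polynomials and sums each radial kernel by the Hille--Hardy formula.
It then matches these kernels with \eqref{eq:K} by the Funk--Hecke formula and
an integral of a Bessel function against a Gegenbauer polynomial.
Ben Sa\"{\i}d, Kobayashi and {\O}rsted \cite{BKO} extended this method to
Dunkl operators. The Bessel--Gegenbauer series to which it leads were also
evaluated by a recursion on the dimension \cite{DB} and by the Laplace
transform \cite{CDL}.

2) {\bf Other models of the representation.}
Hilgert, Kobayashi, M\"ollers and {\O}rsted \cite{HKMO} deduced the kernel
of $T$ from a Fock model and a Segal--Bargmann transform, for all Hermitian
groups of tube type. See \cite{HKMO,Mo} for the related heat kernels, and
\cite{KM2} for a further proof of Corollary~\ref{cor:B} when $m$ is odd.

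3) {\bf Quadratic maps in special dimensions.}
This approach is the closest to ours, and we borrow from it the idea of passing
to an oscillator. The resolvent of $D$ is essentially the Coulomb Green
function, found in all dimensions by Hostler \cite{Hos}.
For $m=3$, Duru and Kleinert \cite{DK} obtained it from the oscillator on
$\R^4$ by the Kustaanheimo--Stiefel map. Fujikawa \cite[\S3.1]{Fu} did the same
in parabolic coordinates, with an auxiliary angle that he attributes to
Ravndal and Toyoda, and found the function $I_0$ as a mean value of the Mehler
kernel. The folding maps of \cite{HKMO} are of the same nature; among the
conformal groups they cover $m=2,3,5$.

The arguments in 3) lift \emph{all} functions on $\R^m$, and this confines
them to special values of $m$. Our observation is that it suffices to lift
the functions invariant under the stabilizer of the point of evaluation,
and that this can be done for every $m$. We have not found this argument in
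the literature. It replaces the expansions of 1) and the constructions of 2) by
the chain rule and one Jacobian.

\vspace{1ex}
The article is arranged as follows. Section~\ref{sec:prelim} defines
$e^{tD}$, and Section~\ref{sec:lift} verifies the table.
Theorem~\ref{thm:A} is proved in Section~\ref{sec:proof}, and
Corollary~\ref{cor:B} in Section~\ref{sec:inv}. The two classical formulas
that we use, those of Mehler and Poisson, are recalled with proofs in the
Appendix.

Notation: $\mathbb N=\{0,1,2,\dots\}$. We write
$x=(x_1,x_\perp)\in\R\times\R^n$, and $O(n)$ acts on $x_\perp$.

\section{Preliminary results on the operator $D$}\label{sec:prelim}

\subsection{Eigenspace decomposition}

Let $V_k\subset\HH$ be the span of the functions $e^{-2|x|}|x|^jx^\alpha$
with $j\in\mathbb N$, $\alpha\in\mathbb N^m$ and $j+|\alpha|\le k$.
Put $V_{-1}:=0$ and $V:=\bigcup_kV_k$. The orthogonal complement $W_k$ of
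$V_{k-1}$ in $V_k$ is non-zero, finite dimensional and $O(m)$-stable.
We apply $D$ to elements of $V$ on $\R^m\setminus\{0\}$.

\begin{lemma}\label{lem:spec}
The operator $D$ acts on $W_k$ as the scalar $-(k+\frac n2)$, and $\HH$ is
the Hilbert direct sum of the $W_k$ $(k\in\mathbb N)$.
\end{lemma}

\begin{proof}
Put $r=|x|$. For a homogeneous polynomial $P$ of degree $l$, and $k=j+l$,
$$
 \Bigl(D+k+\frac n2\Bigr)(e^{-2r}r^jP)
 =\frac{e^{-2r}}4\bigl(r^{j+1}\Delta P+j(j+2l+m-2)\,r^{j-1}P\bigr).
$$
Hence $D$ preserves every $V_k$, and $(D+k+\frac n2)V_k\subset V_{k-1}$.
Further, $D$ is symmetric on $V$ by Green's formula: elements of $V$ and their
gradients are bounded and decay exponentially, and the boundary term on
$r=\varepsilon$ is $O(\varepsilon^{m-1})$. So $D$ preserves $W_k$, and
$(D+k+\frac n2)W_k\subset W_k\cap V_{k-1}=0$.

If $u\in\HH$ is orthogonal to $V$, then all moments of $w:=ue^{-2r}/r$ vanish,
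and $\int|w|e^{r}dx<\infty$ by the Cauchy--Schwarz inequality.
The Fourier transform of $w$ is therefore real analytic with zero Taylor
series, and $u=0$.
\end{proof}

\subsection{The holomorphic semigroup}\label{subsec:semigroup}

By Lemma~\ref{lem:spec}, $D$ is essentially self-adjoint on $V$, and we denote
its closure again by $D$. For $\Re t\ge0$, the operator $e^{tD}$ is the
scalar $e^{-(k+\frac n2)t}$ on $W_k$. Thus it has norm $e^{-\frac n2\Re t}$,
is strongly continuous in $t$, is holomorphic for $\Re t>0$, and is unitary
for $\Re t=0$.

\begin{remark}\rm
This is the semigroup denoted by $\pi_+(e^{tZ})$ in \cite{KM}. The generator
there is the closure of the differential operator $D$ on the $K$-finite
vectors. These are sums of functions $P(|x|)h(x)e^{-2|x|}$ with $P$ a
polynomial and $h$ a harmonic polynomial \cite[\S3.2]{KM}, so they lie in $V$.
That self-adjoint operator is therefore contained in ours, and the two are
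equal. This remark only matches the definitions, and is not used below.
\end{remark}

\section{Lifting invariant functions to $\R^{2n}$}\label{sec:lift}

\subsection{Result of the section}

We use the parabolic coordinates
$$
 \xi:=|x|+x_1,\qquad \eta:=|x|-x_1 .
$$
Since $x_1=\frac12(\xi-\eta)$ and $|x_\perp|=\sqrt{\xi\eta}$, they identify
the set of $O(n)$-orbits in $\R^m$ with $[0,\infty)^2$. An $O(n)$-invariant
function thus has the form $f(x)=\varphi(\xi,\eta)$, and we define its
\emph{lift} by
$$
 f^\sharp(y):=\varphi\bigl(\tfrac12|p|^2,\tfrac12|q|^2\bigr),
 \qquad y=(p,q)\in\R^n\times\R^n .
$$
Lifting respects products, and the lift of $|x|=\frac12(\xi+\eta)$ is
$\frac14|y|^2$.

\begin{lemma}\label{lem:lift}
Let $f$ be an $O(n)$-invariant function on $\R^m$.

{\rm 1)} If $f\in V$, then $f^\sharp\in\mathcal V$ and
$(Df)^\sharp=\mathcal Df^\sharp$.

{\rm 2)} If $f\in L^1(\R^m,\frac{dx}{|x|})$, then
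$\displaystyle\int_{\R^{2n}}f^\sharp\,dy
 =\frac{(4\pi)^{\frac n2}}{\Gamma(\frac n2)}\int_{\R^m}f\,\frac{dx}{|x|}$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:lift}}

1) Write $f=e^{-2|x|}P(|x|,x_1,x_\perp)$ with a polynomial $P$. After averaging
$P$ over $O(n)$, it is a polynomial in $|x|$, $x_1$ and $|x_\perp|^2=\xi\eta$.
So $\varphi$ is $e^{-\xi-\eta}$ times a polynomial, and
$f^\sharp\in\mathcal V$. From $\nabla|x|=x/|x|$ and $\Delta|x|=n/|x|$ we get
$$
 |x||\nabla\xi|^2=2\xi,\quad |x||\nabla\eta|^2=2\eta,\quad
 \langle\nabla\xi,\nabla\eta\rangle=0,\quad |x|\Delta\xi=|x|\Delta\eta=n .
$$
On $\R^{2n}$, the functions $\frac12|p|^2$ and $\frac12|q|^2$ satisfy the same
relations without the factor $|x|$. By the chain rule, $|x|\Delta f$ and
$\Delta f^\sharp$ are therefore both represented by
$$
 2\xi\varphi_{\xi\xi}+n\varphi_\xi+2\eta\varphi_{\eta\eta}+n\varphi_\eta .
$$
As $(|x|f)^\sharp=\frac14|y|^2f^\sharp$, we conclude that
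$(Df)^\sharp=\mathcal Df^\sharp$.

2) Let $\sigma=2\pi^{\frac n2}/\Gamma(\frac n2)$ be the volume of $S^{n-1}$,
and $\rho=|x_\perp|$. We have $dx_1\,d\rho=\frac{|x|}{2\rho}\,d\xi\,d\eta$.
Polar coordinates in $x_\perp$, and in $p$ and $q$, give respectively
$$
 \int_{\R^m}f\,\frac{dx}{|x|}=\frac\sigma2\,J,\qquad
 \int_{\R^{2n}}f^\sharp\,dy=2^{n-2}\sigma^2J,
$$
where $J=\int_0^\infty\!\int_0^\infty
\varphi(\xi,\eta)(\xi\eta)^{\frac n2-1}d\xi\,d\eta$.
The ratio of the two constants is
$2^{n-1}\sigma=(4\pi)^{\frac n2}/\Gamma(\frac n2)$. \qed

\section{Integral formula for the semigroup}\label{sec:proof}

In this section we abbreviate $s:=\sinh\frac t2$ and $c:=\coth\frac t2$.

\subsection{Upper estimate of the kernel function}

\begin{lemma}\label{lem:est}
For $t\in\Omega$ there is $\delta\ge0$, with $\delta>0$ if $\Re t>0$, such that
$$
 |K(x,x';t)|\le
 \frac{e^{-2\delta(|x|+|x'|)}}{\pi^{\frac n2}\Gamma(\frac n2)|s|^n}
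 \qquad(x,x'\in\R^m).
$$
\end{lemma}

\begin{proof}
Poisson's formula \eqref{eq:Poisson} gives
$\Gamma(\frac n2)|\tI_{\frac n2-1}(z)|\le e^{|\Re z|}$, and
$0\le\psi(x,x')\le2(|x|+|x'|)$. So the estimate holds with
$\delta=\Re c-|\Re s^{-1}|$. This is the smaller of the two numbers
\[
 \Re(c\pm s^{-1})=\Re\frac{1\pm e^{-t/2}}{1\mp e^{-t/2}}
 =\frac{1-e^{-\Re t}}{|1\mp e^{-t/2}|^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:A} (Case $\Re t>0$)}

By Lemma~\ref{lem:est}, the kernel $K$ is square integrable in $x'$ for each
$x$, and also in $(x,x')$. Hence the integral in \eqref{eq:main} converges
absolutely and defines a Hilbert--Schmidt operator on $\HH$.
By Lemma~\ref{lem:spec}, it remains to prove
\begin{equation}\label{eq:goal}
 e^{-\mu t}f(x)=\int_{\R^m}K(x,x';t)f(x')\,\frac{dx'}{|x'|}
 \qquad\bigl(f\in W_k,\ \mu=k+\tfrac n2\bigr)
\end{equation}
for each fixed $x\in\R^m$.

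The kernel, the measure and $W_k$ are invariant under $O(m)$, so we may assume
$x=(r,0,\dots,0)$ with $r\ge0$. Then
\begin{equation}\label{eq:psi}
 \psi(x,x')=2\sqrt{2r(|x'|+x_1')},
\end{equation}
and $K(x,\cdot\,;t)$ is $O(n)$-invariant. Neither side of \eqref{eq:goal}
changes when $f$ is replaced by its average over $O(n)$, which again lies in
$W_k$. So we may also assume that $f$ is $O(n)$-invariant.

Choose $y=(p,0)$ with $|p|^2=4r$, so that $f^\sharp(y)=f(x)$.
By Lemma~\ref{lem:lift}~1), $f^\sharp\in\mathcal V$ and
$\mathcal Df^\sharp=-\mu f^\sharp$. Writing $y'=(p',q')$, we obtain from
Fact~\ref{fact:C}
\begin{align*}
 e^{-\mu t}f(x)
 &=\frac1{(2\pi s)^n}\int_{\R^{2n}}
   e^{-2c(r+\frac14|y'|^2)}\,e^{\langle p,p'\rangle/s}\,f^\sharp(y')\,dy'\\
 &=\frac{\Gamma(\frac n2)}{(2\pi s)^n}\int_{\R^{2n}}
   e^{-2c(r+\frac14|y'|^2)}\,
   \tI_{\frac n2-1}\Bigl(\frac{|p||p'|}{s}\Bigr)f^\sharp(y')\,dy'.
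\end{align*}
In the second line we have replaced $e^{\langle p,p'\rangle/s}$ by its mean
value \eqref{eq:Poisson} over the directions of $p'$, on which the other
factors do not depend. Now $\frac14|y'|^2$ is the lift of $|x'|$, and
$|p||p'|$ is the lift of $\psi(x,\cdot)$ by \eqref{eq:psi}. In view of
\eqref{eq:K}, the last expression therefore equals
$$
 \frac{\Gamma(\frac n2)}{(4\pi)^{\frac n2}}
 \int_{\R^{2n}}\bigl(K(x,\cdot\,;t)f\bigr)^\sharp(y')\,dy' .
$$
By Lemma~\ref{lem:lift}~2), this is the right-hand side of \eqref{eq:goal}.
\qed

\subsection{Proof of Theorem \ref{thm:A} (Case $\Re t=0$)}

Let $t\in\Omega$ with $\Re t=0$, and let
$u\in\HH\cap L^1(\R^m,\frac{dx}{|x|})$; for instance, $u\in V$.
We apply \eqref{eq:main} at $t+\varepsilon$ and let $\varepsilon\downarrow0$.
The left-hand side tends to $e^{tD}u$ in $\HH$.
By Lemma~\ref{lem:est}, the kernels $K(\cdot,\cdot\,;t+\varepsilon)$ are
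uniformly bounded for small $\varepsilon\ge0$. So the integral at $t$ converges
absolutely, and the right-hand side tends to it for every $x$ by dominated
convergence. This proves \eqref{eq:main} for such $u$.

For arbitrary $u\in\HH$, the truncation of $u$ to $|x|<R$ belongs to
$L^1(\R^m,\frac{dx}{|x|})$, because balls have finite measure, and it tends to
$u$ in $\HH$. The last assertion follows since $e^{tD}$ is unitary
(Subsection~\ref{subsec:semigroup}). \qed

\section{The unitary inversion operator}\label{sec:inv}

\begin{proof}[Proof of Corollary \ref{cor:B}]
At $t=\pi\sqrt{-1}$ we have $\coth\frac t2=0$ and $\sinh\frac t2=\sqrt{-1}$.
Since $\tI_\nu(z/\sqrt{-1})=\tJ_\nu(z)$, Theorem~\ref{thm:A}~2) gives the
stated kernel and the equality $\|Tu\|=\|u\|$. On each $W_k$ we have
$T^2=e^{-2\pi\sqrt{-1}(k+\frac n2)}=(-1)^n$, whence $T^{-1}=(-1)^{m+1}T$.
\end{proof}

\section{Appendix: special functions}

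The formulas and proofs in this appendix are classical.

\subsection{Poisson's formula}

Let $d\omega$ be the invariant probability measure on $S^{n-1}$, where $n\ge1$
and $S^0=\{\pm1\}$. For $z\in\C$ one has (see \cite[\S6.15]{Wa})
\begin{equation}\label{eq:Poisson}
 \int_{S^{n-1}}e^{z\omega_1}d\omega
 =\Gamma\bigl(\tfrac n2\bigr)\sum_{k=0}^\infty
  \frac{(z/2)^{2k}}{k!\,\Gamma(k+\frac n2)}
 =\Gamma\bigl(\tfrac n2\bigr)\,\tI_{\frac n2-1}(z).
\end{equation}
Indeed, the odd moments of $\omega_1$ vanish, and integrating
$p_1^{2k}e^{-|p|^2}$ over $\R^n$ in Cartesian and in polar coordinates gives
$\int\omega_1^{2k}d\omega
=\frac{(2k)!\,\Gamma(n/2)}{4^kk!\,\Gamma(k+n/2)}$.

\subsection{Mehler's formula}

Extend $\langle\ ,\ \rangle$ bilinearly to $\C^{2n}$, and put
$$
 G_w(y):=e^{-\frac12|y|^2+2\langle w,y\rangle-\langle w,w\rangle}
 =\sum_{\alpha\in\mathbb N^{2n}} h_\alpha(y)\,w^\alpha
 \qquad(w\in\C^{2n}).
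$$
The $h_\alpha$ form a basis of $\mathcal V$, since $e^{|y|^2/2}h_\alpha$ is a
polynomial with leading term $(2y)^\alpha/\alpha!$.
Differentiation gives
$\mathcal DG_w=-\frac12(n+\sum_jw_j\partial_{w_j})G_w$, that is,
$\mathcal Dh_\alpha=-\frac12(n+|\alpha|)h_\alpha$. For $\Re t>0$, we use the
Gaussian integral
$$
 \int_{\R^{2n}}e^{-\frac A2|y'|^2+\langle B,y'\rangle}dy'
 =\Bigl(\frac{2\pi}A\Bigr)^ne^{\langle B,B\rangle/(2A)}\qquad(\Re A>0)
$$
with $A=1+\coth\frac t2=e^{t/2}/\sinh\frac t2$ and $B=2w+y/\sinh\frac t2$.
It gives
$$
 \int_{\R^{2n}}\mathcal K(y,y';t)\,G_w(y')\,dy'
 =e^{-\frac{nt}2}\,G_{e^{-t/2}w}(y).
$$
Comparing the coefficients of $w^\alpha$, we obtain Fact~\ref{fact:C} for
$F=h_\alpha$, and hence for every eigenfunction in $\mathcal V$.

\end{document}
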